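\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\calclayout

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\sk}{\mathfrak{s}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rad}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Counting congruent simplices in well-spaced sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A grid of $N$ points in $\R^d$ determines $O(N^{\alpha})$ congruence classes of $k$-simplices, where $\alpha=\min\{k(k+1)/d,k\}$. We show that every well-spaced set of $N$ points determines $\gtrsim_\e N^{\alpha-\e}$ classes, for all $d\ge2$ and $k\ge1$. We also obtain the sharp bound on the number of approximately congruent pairs of simplices, and an $N^\e$ bound for the Mattila integral of a well-spaced set. These results come from a sharp $L^d$ estimate for $\mu$-rich rigid motions. We lift that estimate to an incidence problem for points and $d$-planes in $\R^{2d}$, and we solve it by a stopping time argument on planks, resembling a strategy that Maldague and Ortiz introduced for circle tangencies.
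\end{abstract}

\maketitle

\section{Introduction}

\subsection{Congruent simplices and distinct distances}
In 1946, Erd\H{o}s \cite{Er} asked how few distances a set of $N$ points can determine. A distance is a congruence class of pairs of points, and the same question can be asked about triangles and larger configurations.

\begin{prob}\label{prob:classes}
For $X\subset\R^d$, let $T_k(X)$ be the number of congruence classes of $(k+1)$-tuples of points of $X$. How small can $T_k(X)$ be if $|X|=N$?
\end{prob}

The natural candidate for the minimum is a cubical grid. Its squared distances take $O(N^{2/d})$ values, and each tuple has many translates. These two facts give $T_k\lesssim N^{\alpha}$, where
\[
\alpha=\alpha(k,d):=\min\Big\{\frac{k(k+1)}{d},\,k\Big\}.
\]
In the plane this exponent is known to be correct, by Guth and Katz \cite{GK} for distances and by Rudnev \cite{Ru} for triangles. For distances in higher dimensions there was a long period of partial results, several of them devoted to homogeneous sets (see \cite{ST}). That case was settled in 2026, by Tidor, Yu and Zakharov \cite{TYZ} for $d=3$ and in a preprint of OpenAI \cite{O1} for all $d\ge 3$.

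When $d\ge3$ and $k\ge2$, we know of no proof that the grid exponent is correct, even for sets that are distributed as evenly as a grid. We settle Problem \ref{prob:classes}, up to a factor $N^\e$, for all such sets.

\begin{definition}
A set $X\subset[0,1]^d$ of $N$ points is \emph{well-spaced}, with constant $m$, if no ball of radius $N^{-1/d}$ contains more than $m$ points of $X$.
\end{definition}

This class includes the maximal $\rho$-separated subsets of the cube and, after scaling, the homogeneous sets of \cite{ST}.

\begin{thm}\label{thm:classes}
Let $d\ge2$, $k\ge1$, $m\ge1$ and $\e>0$. There is $c>0$ such that every $N$-point set $X\subset[0,1]^d$ that is well-spaced with constant $m$ satisfies
\[
T_k(X)\ge cN^{\alpha(k,d)-\e}.
\]
\end{thm}

For instance, a well-spaced set in $\R^3$ determines $\gtrsim N^{2-\e}$ triangles and $\gtrsim N^{3-\e}$ tetrahedra. By comparison, the sharp bound for distances, together with the fact that a circle contains $O(N^{1/3})$ points of the set, gives $N^{4/3}$ triangles. We make no claim about Problem \ref{prob:classes} for sets that are not well-spaced.

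\subsection{Exact versus approximate congruence}
We prove Theorem \ref{thm:classes} by counting pairs of tuples that are congruent up to a small error. Call $(x_0,\dots,x_k)$ and $(y_0,\dots,y_k)$ \emph{$\delta$-congruent} if some rigid motion $g$ satisfies $|gx_i-y_i|\le\delta$ for all $i$. Let $E_k(X,\delta)$ be the number of ordered $\delta$-congruent pairs of tuples from $X^{k+1}$.

\begin{thm}\label{thm:energy}
Under the hypotheses of Theorem \ref{thm:classes},
\[
E_k(X,N^{-2/d})\lesssim N^{2k+2-\alpha(k,d)+\e}.
\]
Consequently $X^{k+1}$ contains $\gtrsim N^{\alpha(k,d)-\e}$ tuples, no two of which are $N^{-2/d}$-congruent.
\end{thm}

For $k=1$, this says that $O(N^{4-2/d+\e})$ quadruples satisfy $\big||x_0-x_1|-|y_0-y_1|\big|\le N^{-2/d}$. A lower bound on the number of distances does not imply such an estimate. Indeed, for $d\ge4$ the estimate is false for general sets (Remark \ref{rem:lenz}).

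The case $k=1$ is closely related to the integral through which Mattila \cite{Ma} approached Falconer's distance problem. Iosevich and Rudnev \cite{IR1} estimated this integral for lattices and raised the question of extending the estimate to general homogeneous sets; see also \cite{IR2}. We obtain the extension, up to $N^\e$.

\begin{cor}\label{cor:mattila}
Let $X$ be as in Theorem \ref{thm:classes}, and let $\nu$ be the uniform probability measure on $X$. Then
\[
\int_0^{N^{2/d}}\Big(\int_{S^{d-1}}|\widehat\nu(t\omega)|^2\,d\omega\Big)^2t^{d-1}\,dt\lesssim N^\e .
\]
\end{cor}

Falconer's conjecture itself is proved in the recent preprint \cite{O2}. Its analogue for $k$-simplices, $k\le d$, asks for the Hausdorff dimension $s$ above which a set determines a positive measure of congruence classes. Greenleaf, Iosevich, Liu and Palsson \cite{GILP} showed that $s=(dk+1)/(k+1)$ suffices and that $s\ge\max\{k-1,d/2\}$ is necessary; see \cite{PSX} for recent work. A threshold $s$ corresponds to the bound $N^{k(k+1)/(2s)}$ for well-spaced sets. For $k\le d-1$ this matches Theorem \ref{thm:classes} only if $s=d/2$, which is impossible once $k>d/2+1$. So the spacing has to be used directly.

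Following Elekes and Sharir \cite{ES} and \cite{GILP}, we pass from tuples to rigid motions. Write $g=(\theta,b)\in O(d)\times\R^d$ and $gx=\theta x+b$. Let $dg=d\theta\,db$, where $d\theta$ is Haar probability measure, and put
\[
\mu_\delta(g)=\#\{(x,y)\in X^2:|gx-y|\le\delta\}.
\]
We say that $g$ is \emph{$\mu$-rich} if $\mu_\delta(g)\ge\mu$.

\begin{prob}
Estimate the measure of the set of $\mu$-rich rigid motions.
\end{prob}

The first moment $\int\mu_\delta\,dg$ is a constant multiple of $\delta^d|X|^2$. Our main estimate says that the $d$th moment is hardly larger when $X$ is $\delta^{1/2}$-separated.

\begin{thm}\label{thm:motions}
For each $d\ge2$ there is a constant $C$ with the following property. Let $0<\delta\le1$, and let $X\subset[0,1]^d$ have at most $m$ points in each ball of radius $\delta^{1/2}$. Then
\[
\int\mu_\delta(g)^d\,dg\le C\exp\big(C(\log\tfrac1\delta)^{2/3}\big)\,m^{2d-2}\,\delta^d|X|^2 .
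\]
\end{thm}

The exponent $d$ cannot be increased (Theorem \ref{thm:sharp}). If $X$ is well-spaced and $\delta=N^{-2/d}$, then a $\delta$-ball of motions has measure $\sim N^{-d-1}$, and it follows that every $\delta$-separated set of $\mu$-rich motions has $O(N^{d+1+\e}\mu^{-d})$ elements. For $d=2$ this has the form of the Guth--Katz bound $N^3\mu^{-2}$.

The closest earlier result is that of Guth, Solomon and Wang \cite{GSW}. Their estimate for well-spaced tubes in $\R^3$ gives the case $d=2$ of Theorem \ref{thm:motions}, with a loss $\delta^{-\e}$. To our knowledge, Theorems \ref{thm:energy} and \ref{thm:motions} and Corollary \ref{cor:mattila} are new for every $d\ge3$, and Theorem \ref{thm:classes} is new whenever $d\ge3$ and $k\ge2$.

\subsection{A stopping time and the proof of Theorem \ref{thm:motions}}
Our strategy has parallels with the work of Maldague and Ortiz \cite{MO} on tangencies of well-spaced circles. They lift their problem to one about points and planks. They then treat averages over thicker and thicker planks as a martingale-like sequence and stop it at a suitable scale. A refined decoupling inequality controls the individual scales, and the spacing hypothesis takes over once the planks are as thick as the separation of the points.

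In our problem, pairs of points lift to points of $\R^{2d}$, and rigid motions lift to $d$-planes. (A different description of the distance problem in terms of flats appears in \cite{BS}.) Our scheme differs from that of \cite{MO} in two ways.

First, our planks have two side lengths, and at each step a fair coin decides whether the plank gets thicker or shorter. Along this random sequence, the logarithm of the number of points in a plank is a submartingale, up to an explicit correction. We stop when one of the two side lengths reaches the separation $\delta^{1/2}$. By the law of large numbers the other side length is then also close to $\delta^{1/2}$, so the plank contains very few points.

Second, we do not use decoupling. The submartingale property comes from an $L^p$-improving estimate for integration over these $d$-planes, which we deduce from a theorem of Gressman \cite{Gr}.

We keep track of multiplicities by Shannon entropy, which removes the need for pigeonholing. Summing entropies over scales is the method of Hochman and Shmerkin \cite{HS}, and families of anisotropic boxes are used in a related way by B\'enard and He \cite{BH}. The iteration of an inequality between nearby scales is modelled on proofs of decoupling \cite{BD}.

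\subsection{Outline of the paper}
Section \ref{sec:main} contains the lifting, the stopping time argument, and the proofs of all the results above, assuming one inequality at a single scale. That inequality is proved in Section \ref{sec:local}. Section \ref{sec:sharp} shows that the exponents are optimal. Appendix \ref{app} lists the facts about entropy that we use.

\subsection{Notation}
Implicit constants, and constants called $C$, depend only on $d$. In statements about well-spaced sets they may also depend on $k$, $m$ and $\e$. Logarithms are natural.

Let $D=d(d-1)/2$, and let $\sk$ be the space of skew-symmetric $d\times d$ matrices. We identify $\sk$ with $\R^D$ through the entries above the diagonal. For a $d\times d$ matrix $V$, the linear map $A\mapsto VAV^T$ of $\sk$ has determinant $(\det V)^{d-1}$.

Given an integer $K\ge2$, write $[t]_j=K^{-j}\lfloor K^jt\rfloor$. This operation is applied coordinatewise in $\R^d$ and in $\sk=\R^D$. Let $\A_j=(K^{-j}\Z\cap[0,1))^D\subset\sk$, so that $|\A_j|=K^{Dj}$.

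\section{Estimate of \texorpdfstring{$\mu$}{mu}-rich rigid motions}\label{sec:main}

We begin with the lifting. The Cayley transform
\[
c(A)=(I+A)^{-1}(I-A)=2(I+A)^{-1}-I
\]
is an injective map from $\sk$ to $O(d)$. Differentiating gives $c^{-1}dc=-2V\,(dA)\,V^T$ with $V=(I-A)^{-1}$, and $(I-A)(I-A)^T=I+AA^T$. Hence $c$ is a diffeomorphism onto an open set, and it pulls Haar measure back to a constant multiple of
\begin{equation}\label{eq:haar}
\det(I+AA^T)^{-(d-1)/2}\,dA .
\end{equation}
In particular, the measure \eqref{eq:haar} has finite total mass.

Fix $\theta_0\in O(d)$. To a pair $(x,y)$ we associate the point
\begin{equation}\label{eq:lift}
z=(u,v)=(\theta_0^{-1}y+x,\ \theta_0^{-1}y-x)\in\R^d\times\R^d .
\end{equation}
If $g=(\theta_0c(A),b)$ and $b'=(I+A)\theta_0^{-1}b$, then
\begin{equation}\label{eq:identity}
(I+A)\theta_0^{-1}(y-gx)=v+Au-b'.
\end{equation}
So $gx=y$ exactly when $z$ lies on the $d$-plane $\{v+Au=b'\}$. We call these planes \emph{flats}, and we call $A$ the \emph{direction} of the flat.

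Let $\delta=K^{-n}$. For $0\le j\le i\le n$, a \emph{plank of shape $(i,j)$} is a set on which $u$ is confined to a cube of side $K^{-j}$ and $v+Au$ to a cube of side $K^{-i}$, where $A\in\A_{i-j}$. A plank of shape $(n,0)$ is a $\delta$-neighborhood of a flat, and a plank of shape $(j,j)$ is a cube.

\medskip
\noindent\textbf{A sketch of the uniform case.}
This sketch is not used in the proof. Let $Z\subset[0,1)^{2d}$ be $\delta^{1/2}$-separated. Select some planks of shape $(n,0)$, each containing $\mu$ points of $Z$, and suppose that every point lies in a selected plank for a fraction $\lambda$ of the directions. We want to show that $\lambda\mu^{d-1}\lesssim\delta^{-\e}$.

Pretend that all relevant planks of shape $(i,j)$ contain the same number $\mu(i,j)$ of points. Rescale one of them to the unit cube. The planks of shape $(i+1,j+1)$ inside it become cubes of side $1/K$, and $\mu(i,j)/\mu(i+1,j+1)$ of these cubes are occupied. The planks of shape $(i+1,j)$ become $1/K$-neighborhoods of flats. Suppose that each point uses a fraction $\lambda_{i-j}$ of the directions available at this scale, so that $\prod_\ell\lambda_\ell=\lambda$. The inequality of Section \ref{sec:local} says that a selected flat meets at most about $\lambda_{i-j}^{-1/(d-1)}$ times the square root of the number of occupied cubes. That is,
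\[
\mu(i+1,j)\lesssim\lambda_{i-j}^{-1/(d-1)}\,\mu(i,j)^{1/2}\,\mu(i+1,j+1)^{1/2}.
\]
If we iterate this from $(n,0)$, the exponents spread out like a binomial distribution. For large $n$, almost all of their weight ends up near $(n/2,n/2)$, where the planks are $\delta^{1/2}$-cubes and contain $O(1)$ points. Therefore $\mu\lesssim\delta^{-\e}\lambda^{-1/(d-1)}$.

\medskip
We now state the incidence estimate. It does not require $Z$ to be a product set.

\begin{thm}\label{thm:flats}
Let $K\ge2$ be an integer, let $n\ge2$ be even, and let $\delta=K^{-n}$. Let $Z\subset[0,1)^{2d}$ be a finite set with at most $m_0$ points in each half-open cube of the grid $\delta^{1/2}\Z^{2d}$. For $A\in\A_n$ and $b\in\delta\Z^d$, put
\[
\mu(A,b)=\#\{(u,v)\in Z:[v+Au]_n=b\}.
\]
Then
\[
\sum_{A,b}\mu(A,b)^d\le e^{C(n+\sqrt n\log K)}\,m_0^{d-1}\,\delta^{-D}|Z| .
\]
\end{thm}

The input at a single scale is the following inequality, which is proved in Section \ref{sec:local}. Let $\Lambda=(K^{-1}\Z\cap[0,1))^{2d}$.

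\begin{prop}[Single-scale inequality]\label{prop:local}
Let $\zeta=(\zeta',\zeta'')\in\Lambda$ and $B\in\A_1$ be random variables with any joint law, and let $Q=(B,[\zeta''+B\zeta']_1)$. Then
\[
H(\zeta\mid Q)\le\frac12H(\zeta)+\frac{D\log K-H(B\mid\zeta)}{d-1}+C,
\]
where $C$ does not depend on $K$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:flats}]
We may assume that $Z$ is nonempty. Let $\Xi=\sum_{A,b}\mu(A,b)^d$. Choose a random pair $(z,A)\in Z\times\A_n$, with $z=(u,v)$, by giving each pair the probability
\begin{equation}\label{eq:law}
\Xi^{-1}\mu(A,[v+Au]_n)^{d-1}.
\end{equation}
These numbers sum to $1$. Write $A_\ell=[A]_\ell$, so that $A_0=0$ and $A_n=A$. For $0\le j\le i\le n$, define
\[
P(i,j)=\big(A_{i-j},\ [u]_j,\ [v+A_{i-j}u]_i\big),\qquad h(i,j)=H\big(z\mid P(i,j)\big).
\]
Thus $P(i,j)$ names a plank of shape $(i,j)$ that contains $z$, and the number $h(i,j)$ plays the role of $\log\mu(i,j)$. For $0\le\ell<n$, let
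\[
\kappa_\ell=D\log K-H(A_{\ell+1}\mid z,A_\ell).
\]
Given $A_\ell$, there are $K^D$ possible values of $A_{\ell+1}$, so $\kappa_\ell\ge0$. By the chain rule,
\begin{equation}\label{eq:kappa}
\sum_{\ell=0}^{n-1}\kappa_\ell=D\log\tfrac1\delta-H(A\mid z).
\end{equation}

\begin{prop}[Submartingale property]\label{prop:step}
If $0\le j\le i<n$ and $\ell=i-j$, then
\[
h(i+1,j)\le\frac{h(i,j)+h(i+1,j+1)}2+\frac{\kappa_\ell}{d-1}+C_1,
\]
where $C_1\ge0$ depends only on $d$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Write $P=P(i,j)$. The rescaled coordinates of $z$ in this plank are
\[
\xi=K^j(u-[u]_j),\qquad\eta=K^i\big(v+A_\ell u-[v+A_\ell u]_i\big),
\]
both of which lie in $[0,1)^d$. Set
\[
\zeta=([\xi]_1,[\eta]_1)\in\Lambda,\qquad B=K^\ell(A_{\ell+1}-A_\ell)\in\A_1,\qquad Q=\big(B,\big[[\eta]_1+B[\xi]_1\big]_1\big).
\]

The variables $(P,\zeta)$ and $P(i+1,j+1)$ determine each other, and $\zeta$ is a function of $(z,P)$. The chain rule therefore gives
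\begin{equation}\label{eq:a}
H(z\mid P,\zeta)=h(i+1,j+1),\qquad H(\zeta\mid P)=h(i,j)-h(i+1,j+1).
\end{equation}

Next we claim that $P(i+1,j)$ determines $(P,Q)$ up to $O(1)$ possibilities. Since $\ell+j=i$,
\[
v+A_{\ell+1}u=[v+A_\ell u]_i+K^{-\ell}B[u]_j+K^{-i}(\eta+B\xi).
\]
From $P(i+1,j)$ we know $A_\ell$, $B$ and $[u]_j$, and we know the left side up to an error $O(K^{-i-1})$. As $|\eta+B\xi|\lesssim1$, there are $O(1)$ possibilities for $[v+A_\ell u]_i\in K^{-i}\Z^d$, and hence for $P$. Each of them determines $\eta+B\xi$, and so also $[\eta]_1+B[\xi]_1$, up to an error $O(1/K)$. This leaves $O(1)$ possibilities for $Q$ and proves the claim. By Lemma \ref{lem:entropy}(i), the chain rule and \eqref{eq:a},
\begin{equation}\label{eq:b}
h(i+1,j)\le H(z\mid P,Q)+C\le H(\zeta\mid P,Q)+h(i+1,j+1)+C .
\end{equation}

Apply Proposition \ref{prop:local} to the conditional law of $(\zeta,B)$ given each value of $P$, and average. We get
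\[
H(\zeta\mid P,Q)\le\frac12H(\zeta\mid P)+\frac{D\log K-H(B\mid\zeta,P)}{d-1}+C .
\]
The pair $(\zeta,P)$ is a function of $(z,A_\ell)$, so
\[
H(B\mid\zeta,P)\ge H(B\mid z,A_\ell)=D\log K-\kappa_\ell .
\]
Substituting these two estimates and \eqref{eq:a} into \eqref{eq:b} proves the proposition.
\end{proof}

\noindent\textbf{The stopping time.}
Define a random sequence of shapes $(i_t,j_t)$, starting from $(i_0,j_0)=(n,0)$, as follows.
\begin{itemize}
\item If $j_t<n/2<i_t$, toss a fair coin, and let $(i_{t+1},j_{t+1})$ be either $(i_t-1,j_t)$ or $(i_t,j_t+1)$.
\item If $i_t=n/2$ or $j_t=n/2$, stop, and put $\tau=t$.
\end{itemize}
Then $\tau<n$, and $i_t-j_t=n-t$ for $t\le\tau$. The coin tosses are unrelated to $(z,A)$; the function $h$ is deterministic. By Proposition \ref{prop:step}, applied with $(i+1,j)=(i_t,j_t)$, the process
\[
h(i_t,j_t)+\sum_{\ell=n-t}^{n-1}\Big(\frac{\kappa_\ell}{d-1}+C_1\Big),
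\]
stopped at time $\tau$, is a submartingale. Using optional stopping, the inequalities $\kappa_\ell\ge0$, and \eqref{eq:kappa}, we find that
\begin{equation}\label{eq:stopped}
h(n,0)\le\E\,h(i_\tau,j_\tau)+\frac{D\log\frac1\delta-H(A\mid z)}{d-1}+C_1n .
\end{equation}

\medskip
\noindent\textbf{The stopped plank.}
Here we use the spacing of $Z$. Suppose that $j\le n/2\le i$, and consider a plank of shape $(i,j)$. Divide the range of $u$ into $K^{d(n/2-j)}$ cubes of side $\delta^{1/2}$. Over each of them, $v$ is confined to a set of diameter $O(\delta^{1/2})$. So the plank contains $O(m_0K^{d(n/2-j)})$ points of $Z$, and
\[
h(i,j)\le\log m_0+d\,(n/2-j)\log K+C .
\]
The process $s_t=i_t+j_t-n$ is a simple random walk started at $0$. At time $\tau$, either $j_\tau=n/2$, or else $i_\tau=n/2$ and $n/2-j_\tau=|s_\tau|$. Therefore
\[
\E(n/2-j_\tau)\le(\E s_\tau^2)^{1/2}=(\E\tau)^{1/2}\le\sqrt n .
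\]
Together with \eqref{eq:stopped}, this gives
\begin{equation}\label{eq:main}
(d-1)h(n,0)+H(A\mid z)\le(d-1)\log m_0+D\log\tfrac1\delta+C(n+\sqrt n\log K).
\end{equation}

\medskip
\noindent\textbf{Conclusion.}
It remains to identify the left side of \eqref{eq:main}. Let $b=[v+Au]_n$. Since $[u]_0=0$, knowing $P(n,0)$ is the same as knowing $(A,b)$. By \eqref{eq:law}, the conditional law of $z$ given $(A,b)$ is uniform on $\mu(A,b)$ points. Hence $h(n,0)$ is the mean of $\log\mu(A,b)$. Using \eqref{eq:law} once more,
\[
H(z,A)=\log\Xi-(d-1)h(n,0).
\]
Thus
\[
(d-1)h(n,0)+H(A\mid z)=\log\Xi-H(z)\ge\log\Xi-\log|Z| ,
\]
and the theorem follows from \eqref{eq:main}.
\end{proof}

We now return to rigid motions.

\begin{proof}[Proof of Theorem \ref{thm:motions}]
If $\delta\gtrsim1$, then $|X|\lesssim m$, so $\mu_\delta\lesssim m^2$ and the bound follows from the first moment. Assume then that $L=\log(1/\delta)$ is large. Let $n$ be the least even integer with $n\ge L^{2/3}$, and put $K=\lfloor\delta^{-1/n}\rfloor\ge2$ and $\delta_0=K^{-n}$. Then
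\[
\delta\le\delta_0\le2^n\delta,\qquad n+\sqrt n\log K\lesssim L^{2/3}.
\]

By compactness, $O(d)$ is covered by $O(1)$ open sets of the form $\theta_0c((0,1)^D)$. Fix one of them, and let $Z$ be the image of $X^2$ under \eqref{eq:lift}. The density in \eqref{eq:haar} is at most $1$, and the map $b\mapsto b'$ has Jacobian $\det(I+A)\ge1$. So by \eqref{eq:identity}, this open set contributes to $\int\mu_\delta^d\,dg$ at most a constant times
\begin{equation}\label{eq:chart}
\int_{[0,1)^D}\int_{\R^d}\big(\#\{(u,v)\in Z:|v+Au-b'|\le C\delta_0\}\big)^d\,db'\,dA .
\end{equation}
After a dilation by a constant factor and a translation, we may assume that $Z\subset[0,1)^{2d}$. The translation changes $v+Au$ by a vector that depends only on $A$, and this vector is absorbed into $b'$.

A cube of side $\delta_0^{1/2}$ contains at most $m_0\lesssim2^{dn}m^2$ points of $Z$. The count in \eqref{eq:chart} is at most the sum of $\mu([A]_n,b)$ over the $O(1)$ points $b\in\delta_0\Z^d$ with $|b-b'|\lesssim\delta_0$. Theorem \ref{thm:flats}, at scale $\delta_0$, now bounds \eqref{eq:chart} by
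\[
C\delta_0^{D+d}\sum_{A,b}\mu(A,b)^d\lesssim e^{CL^{2/3}}m_0^{d-1}\delta_0^{d}|Z|\lesssim e^{C'L^{2/3}}m^{2d-2}\delta^d|X|^2 .\qedhere
\]
\end{proof}

The results for well-spaced sets follow by counting the motions that realize a given congruence, as in \cite{GILP}.

\begin{proof}[Proof of Theorems \ref{thm:energy} and \ref{thm:classes}]
We may assume that $N$ is large. Let $\delta=N^{-2/d}$, so that $\delta^dN^2=1$. By Theorem \ref{thm:motions},
\begin{equation}\label{eq:Ld}
\int\mu_{3\delta}(g)^d\,dg\lesssim N^\e .
\end{equation}
Put $k'=\min\{k,d-1\}$ and $a=dk'-k'(k'+1)/2$. We claim that if two tuples from $X^{k+1}$ are $\delta$-congruent, then
\begin{equation}\label{eq:many}
\big|\{g:|gx_i-y_i|\le3\delta\text{ for }0\le i\le k\}\big|\gtrsim\delta^{d+a}.
\end{equation}

Let $g_0$ satisfy $|g_0x_i-y_i|\le\delta$ for all $i$. There is a compact subgroup of $O(d)$ of codimension $a$ that fixes every vector $x_i-x_0$. For $k<d-1$ we take a conjugate of $O(d-k)$, and for $k\ge d-1$ we take the trivial group. The $\delta/\sqrt d$-neighborhood of this subgroup in the operator norm has measure $\gtrsim\delta^a$. The constant is uniform, because Haar measure and the operator norm are invariant under conjugation. For $\theta$ in this neighborhood and $|w|\le\delta$, the motion
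\[
x\mapsto g_0\big(x_0+\theta(x-x_0)+w\big)
\]
sends each $x_i$ to within $2\delta$ of $g_0x_i$. These motions form a set of measure $\gtrsim\delta^{d+a}$, which proves \eqref{eq:many}.

Summing \eqref{eq:many} over all $\delta$-congruent pairs, we obtain
\[
E_k(X,\delta)\lesssim\delta^{-d-a}\int\mu_{3\delta}(g)^{k+1}\,dg .
\]
Suppose that $k\le d-1$. Since $\mu_{3\delta}$ takes integer values, $\mu_{3\delta}^{k+1}\le\mu_{3\delta}^d$, and \eqref{eq:Ld} gives
\[
E_k(X,\delta)\lesssim N^{2+2a/d+\e}=N^{2k+2-k(k+1)/d+\e}.
\]
Suppose that $k\ge d$. Then $\delta^{-d-a}=N^{d+1}$. Also $\mu_{3\delta}\lesssim N$, because a ball of radius $3\delta$ contains $O(1)$ points of $X$. Hence
\[
E_k(X,\delta)\lesssim N^{d+1}N^{k+1-d}N^\e=N^{k+2+\e}.
\]
In both cases $E_k(X,\delta)\lesssim N^{2k+2-\alpha+\e}$.

Finally, let $\mathcal F\subset X^{k+1}$, and join two distinct members of $\mathcal F$ by an edge if they are $\delta$-congruent. By Tur\'an's theorem, this graph has an independent set of size at least $|\mathcal F|^2/E_k(X,\delta)$. Taking $\mathcal F=X^{k+1}$ completes the proof of Theorem \ref{thm:energy}. The members of an independent set are pairwise noncongruent, so Theorem \ref{thm:classes} follows as well.
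\end{proof}

\begin{remark}
A hyperplane contains $O(N^{1-1/d})$ points of $X$. So if $k\le d$, almost all tuples are affinely independent, and we may take $\mathcal F$ to be the set of such tuples. Theorem \ref{thm:classes} therefore also holds when only nondegenerate simplices are counted.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:mattila}]
Let $\delta=N^{-2/d}/10$, and let $\nu_\theta$ be the image of $\nu\times\nu$ under $(x,y)\mapsto y-\theta x$. Then
\[
\mu_\delta(\theta,\cdot)=N^2\,\nu_\theta*\mathbf 1_{\overline B(0,\delta)},\qquad|\widehat{\nu_\theta}(\xi)|=|\widehat\nu(\xi)|\,|\widehat\nu(\theta^T\xi)| .
\]
With the convention $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$, the Fourier transform of $\mathbf 1_{\overline B(0,\delta)}$ is $\gtrsim\delta^d\sim N^{-2}$ for $|\xi|\le N^{2/d}$. By Plancherel's theorem and Theorem \ref{thm:motions},
\[
\int_{|\xi|\le N^{2/d}}|\widehat\nu(\xi)|^2\int_{O(d)}|\widehat\nu(\theta^T\xi)|^2\,d\theta\,d\xi\lesssim\int\mu_\delta^2\,dg\le\int\mu_\delta^d\,dg\lesssim N^\e .
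\]
In polar coordinates, the left side is a constant multiple of the integral in the statement.
\end{proof}

\section{The single-scale inequality}\label{sec:local}

It remains to prove Proposition \ref{prop:local}. We first establish a norm inequality for the operator that integrates a function over flats,
\[
\Rad f(A,b)=\int_{\R^d}f(u,b-Au)\,du,\qquad(A,b)\in\sk\times\R^d .
\]
We then discretize this inequality and convert it into a statement about entropy.

\begin{thm}\label{thm:radon}
Let $d\ge2$ and $p=2d/(d+1)$. Every nonnegative Borel function $f$ on $\R^{2d}$ satisfies
\[
\|\Rad f\|_{L^d(\sk\times\R^d)}\lesssim\|f\|_{L^p(\R^{2d})}.
\]
\end{thm}

For $d=2$, this is a dual form of the $L^2\to L^4$ estimate for the X-ray transform in $\R^3$ (see \cite{Dr}).

\subsection{Integration over flats (Proof of Proposition \ref{prop:local}, first part)}
We use the following special case of \cite[Theorem 1]{Gr}, in which there is one operator and the weight is $1$. We have used the Cauchy--Binet formula to write the testing condition with a determinant.

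\begin{thm}[Gressman]\label{thm:gressman}
Let $\pi\colon\R^{n_1}\times\R^{n_2}\to\R^{n_0}$ be a polynomial map whose Jacobian matrices $D_z\pi(z,w)$ and $D_w\pi(z,w)$ both have rank $n_0$ everywhere. Let $\sigma_z$ be the coarea measure on $\{w:\pi(z,w)=0\}$, that is, surface measure divided by $\det(D_w\pi\,D_w\pi^T)^{1/2}$. Let $1<r<\infty$, let $r'$ be the dual exponent, and let $q=n_1r/n_0$. Suppose that
\[
\sup_{z}\ \sup_{M}\int\det\big(D_z\pi\,M\,D_z\pi^T\big)^{-(r'-1)/2}\,d\sigma_z<\infty,
\]
where $M$ ranges over the positive definite $n_1\times n_1$ matrices of determinant $1$. Then every nonnegative Borel function $\phi$ on $\R^{n_2}$ satisfies
\[
\Big\|\int\phi\,d\sigma_z\Big\|_{L^q(\R^{n_1},\,dz)}\le C\|\phi\|_{L^r(\R^{n_2})},
\]
with $C$ independent of $\phi$.
\end{thm}

For $A\in\sk$, let $L_A$ be the $d\times2d$ matrix $(A\ \ I)$. The next lemma verifies the testing condition for flats.

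\begin{lem}\label{lem:testing}
If $M$ is a positive definite $2d\times2d$ matrix with $\det M=1$, then
\[
\int_\sk\det(L_AML_A^T)^{-(d-1)/2}\,dA\le\int_\sk\det(I+AA^T)^{-(d-1)/2}\,dA<\infty .
\]
\end{lem}

\begin{proof}
The integral on the right is finite by \eqref{eq:haar}. Let
\[
S=\begin{pmatrix}0&I\\I&0\end{pmatrix},\qquad J=\begin{pmatrix}I&0\\0&-I\end{pmatrix}.
\]
The property of flats that we need is $L_ASL_A^T=A+A^T=0$.

We first replace $M$ by a matrix that is compatible with $S$. Diagonalize $M$ and $S$ simultaneously: there are an invertible matrix $\Phi$ and positive diagonal $d\times d$ matrices $\Delta_1,\Delta_2$ with
\[
S=\Phi J\Phi^T,\qquad M=\Phi\begin{pmatrix}\Delta_1&0\\0&\Delta_2\end{pmatrix}\Phi^T .
\]
Then $|\det\Phi|=1$, so $\det\Delta_1\det\Delta_2=1$. Let $M_0=\Phi\Phi^T$, and write $L_A\Phi=(U\ \ V)$. The identity $L_ASL_A^T=0$ says that $UU^T=VV^T$. Hence $L_AM_0L_A^T=2UU^T$. In particular $U$ is invertible, and $\theta=U^{-1}V$ is orthogonal. By Minkowski's determinant inequality,
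\[
\det(\Delta_1+\theta\Delta_2\theta^T)^{1/d}\ge(\det\Delta_1)^{1/d}+(\det\Delta_2)^{1/d}\ge2 .
\]
Since $L_AML_A^T=U(\Delta_1+\theta\Delta_2\theta^T)U^T$, it follows that
\[
\det(L_AML_A^T)\ge2^d(\det U)^2=\det(L_AM_0L_A^T).
\]
So it suffices to bound the integral for $M_0$.

Because $S=S^{-1}$, we have $\Phi^TS\Phi=J$, and hence $M_0SM_0=S$. Write
\[
M_0=\begin{pmatrix}F&R^T\\R&F'\end{pmatrix},
\]
where $F$ is positive definite. The first block row of $M_0SM_0=S$ reads
\[
R^TF+FR=0,\qquad(R^T)^2+FF'=I .
\]
The first equation shows that $\Gamma=RF^{-1}=-F^{-1}R^T$ is skew-symmetric. The second then gives
\[
F'-\Gamma F\Gamma^T=F'+F^{-1}(R^T)^2=F^{-1}.
\]
Completing the square, we obtain
\[
L_AM_0L_A^T=(A+\Gamma)F(A+\Gamma)^T+F^{-1}=F^{-1/2}(I+BB^T)F^{-1/2},
\]
where $B=F^{1/2}(A+\Gamma)F^{1/2}\in\sk$. Since $dB=(\det F)^{(d-1)/2}\,dA$,
\[
\det(L_AM_0L_A^T)^{-(d-1)/2}\,dA=\det(I+BB^T)^{-(d-1)/2}\,dB .
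\]
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radon}]
Apply Theorem \ref{thm:gressman} with $z=(u,v)$, $w=(A,b)$ and $\pi(z,w)=v+Au-b$. Here $n_1=2d$, $n_2=D+d$ and $n_0=d$. We have $D_z\pi=L_A$. The set $\{w:\pi(z,w)=0\}$ is the graph $b=v+Au$ over $\sk$, and its coarea measure is $dA$. Take $r=d/(d-1)$, so that $r'=d$ and $q=2d/(d-1)=p'$. Lemma \ref{lem:testing} is exactly the required hypothesis. We conclude that the operator
\[
\Rad^*\phi(u,v)=\int_\sk\phi(A,v+Au)\,dA
\]
is bounded from $L^{d'}$ to $L^{p'}$. This operator is the adjoint of $\Rad$, so the theorem follows by duality.
\end{proof}

\subsection{From norms to entropy (Proof of Proposition \ref{prop:local}, second part)}
For $f\colon\Lambda\to[0,\infty)$, $B\in\A_1$ and $b\in K^{-1}\Z^d$, let $\Rad_Kf(B,b)$ be the sum of $f(\zeta)$ over those $\zeta=(\zeta',\zeta'')\in\Lambda$ with $[\zeta''+B\zeta']_1=b$. We claim that
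\begin{equation}\label{eq:discrete}
\sum_{B,b}\Rad_Kf(B,b)^d\lesssim K^D\Big(\sum_{\zeta\in\Lambda}f(\zeta)^p\Big)^{d/p}.
\end{equation}

To see this, define a function on $\R^{2d}$ by
\[
\tilde f=\sum_{\zeta\in\Lambda}f(\zeta)\,\mathbf 1_{\zeta+[-C_2/K,\,C_2/K]^{2d}},
\]
where $C_2=C_2(d)$ is large. The cubes have bounded overlap, so $\|\tilde f\|_p^p\lesssim K^{-2d}\sum f^p$. Let $(\tilde B,\tilde b)\in(B,b)+[0,1/K)^{D+d}$. If $[\zeta''+B\zeta']_1=b$ and $u\in\zeta'+[0,1/K)^d$, then $\tilde b-\tilde Bu=\zeta''+O(1/K)$. Hence
\[
\Rad\tilde f(\tilde B,\tilde b)\ge K^{-d}\,\Rad_Kf(B,b).
\]
The cubes $(B,b)+[0,1/K)^{D+d}$ are disjoint, and $2d^2/p=d^2+d$. So Theorem \ref{thm:radon} gives
\[
K^{-D-d-d^2}\sum_{B,b}\Rad_Kf(B,b)^d\le\|\Rad\tilde f\|_d^d\lesssim K^{-d^2-d}\Big(\sum f^p\Big)^{d/p},
\]
which is \eqref{eq:discrete}.

The last step is the duality between norm inequalities and entropy inequalities, as used by Carlen and Cordero-Erausquin \cite{CC}.

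\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $f^p$ be the probability mass function of $\zeta$. Then $\sum f^p=1$ and $\E\log f(\zeta)=-H(\zeta)/p$. Apply Lemma \ref{lem:entropy}(ii) to the conditional law of $\zeta$ given each value of $Q$, and average. This gives
\[
H(\zeta\mid Q)-\frac1pH(\zeta)\le\E\log\Rad_Kf(Q).
\]
Apply the same lemma to $Q$ and the function $(\Rad_Kf)^d$. By \eqref{eq:discrete},
\[
H(Q)+d\,\E\log\Rad_Kf(Q)\le D\log K+C .
\]
Since $d/p=(d+1)/2$, these two inequalities combine to give
\[
H(Q)+d\,H(\zeta\mid Q)-\frac{d+1}2H(\zeta)\le D\log K+C .
\]
The pairs $(\zeta,Q)$ and $(\zeta,B)$ determine each other, so
\[
H(Q)=H(\zeta)+H(B\mid\zeta)-H(\zeta\mid Q).
\]
Therefore
\[
(d-1)H(\zeta\mid Q)\le\frac{d-1}2H(\zeta)+D\log K-H(B\mid\zeta)+C ,
\]
as required.
\end{proof}

\section{Sharpness}\label{sec:sharp}

The grid shows that none of the exponents in Theorems \ref{thm:classes}, \ref{thm:energy} and \ref{thm:motions} can be improved.

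\begin{thm}\label{thm:sharp}
Let $W\ge2$ be an integer, and let $X=(W^{-1}\Z\cap[0,1))^d$, $N=W^d$ and $\delta=N^{-2/d}$. Then $X$ is well-spaced, and for all $k\ge1$ and $q\ge1$,
\[
T_k(X)\lesssim N^{\alpha(k,d)},\qquad E_k(X,0)\gtrsim N^{2k+2-\alpha(k,d)},\qquad\int\mu_\delta^q\,dg\gtrsim_q N^{q-d}\,\delta^d|X|^2 .
\]
\end{thm}

\begin{proof}
A congruence class is determined by its $k(k+1)/2$ squared distances, and each of these takes $O(W^2)$ values. It is also determined by the $k$ vectors $x_i-x_0$, and each of these takes $O(N)$ values. This proves the first estimate. The second follows from the first by the Cauchy--Schwarz inequality.

For the third, let $t\in W^{-1}\Z^d\cap[0,1/2)^d$. There are $\gtrsim N$ such vectors $t$, and for each of them there are $\gtrsim N$ points $x\in X$ with $x+t\in X$. Thus $\mu_\delta(\theta,b)\gtrsim N$ whenever $\|\theta-I\|<\delta/(2\sqrt d)$ and $|b-t|<\delta/2$. As $t$ varies, these sets of motions are disjoint, and each has measure $\gtrsim\delta^{D+d}=N^{-d-1}$. Hence $\int\mu_\delta^q\,dg\gtrsim_q N^{q-d}$, while $\delta^d|X|^2=1$.
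\end{proof}

\begin{remark}\label{rem:lenz}
Theorem \ref{thm:energy} needs some hypothesis on the spacing. If $d\ge4$, Lenz's example places $N/2$ points on each of two concentric circles lying in orthogonal planes. All distances from one circle to the other are equal, so $E_1(X,0)\gtrsim N^4$.
\end{remark}

\appendix
\section{Shannon entropy}\label{app}

All random variables here take finitely many values. The entropy of $V$ is
\[
H(V)=-\sum_v\mathbb P(V=v)\log\mathbb P(V=v),
\]
and $H(V\mid V')$ is the average entropy of the conditional laws of $V$ given $V'$. We use three standard facts \cite{CT}: the chain rule $H(V,V'\mid V'')=H(V'\mid V'')+H(V\mid V',V'')$; the fact that conditioning on more information does not increase entropy; and the bound $H(V)\le\log\ell$ when $V$ takes at most $\ell$ values. We also use two of their companions.

\begin{lem}\label{lem:entropy}\leavevmode
\begin{itemize}
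\item[(i)] If each value of $V'$ is compatible with at most $\ell$ values of $V''$, then
\[
H(V\mid V')\le H(V\mid V'')+\log\ell .
\]
\item[(ii)] If $\phi$ is positive on the support of $V$, and $\Omega$ is any set that contains this support and on which $\phi\ge0$, then
\[
H(V)+\E\log\phi(V)\le\log\sum_{v\in\Omega}\phi(v).
\]
\end{itemize}
\end{lem}

\begin{proof}
For (i), the chain rule gives
\[
H(V\mid V')\le H(V''\mid V')+H(V\mid V',V'')\le\log\ell+H(V\mid V'').
\]
For (ii), let $\varpi$ be the probability mass function of $V$. The left side equals $\E\log(\phi(V)/\varpi(V))$. By Jensen's inequality this is at most $\log\E(\phi(V)/\varpi(V))$, which is at most $\log\sum_{v\in\Omega}\phi(v)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} S. Bardwell-Evans and A. Sheffer, \emph{A reduction for the distinct distances problem in $\R^d$}, J. Combin. Theory Ser. A \textbf{166} (2019).

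\bibitem{BH} T. B\'enard and W. He, \emph{Multislicing and effective equidistribution for random walks on some homogeneous spaces}, arXiv:2409.03300.

\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. \textbf{182} (2015), 351--389.

\bibitem{CC} E. Carlen and D. Cordero-Erausquin, \emph{Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities}, Geom. Funct. Anal. \textbf{19} (2009), 373--405.

\bibitem{CT} T. Cover and J. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{Dr} S. W. Drury, \emph{$L^p$ estimates for the X-ray transform}, Illinois J. Math. \textbf{27} (1983), 125--129.

\bibitem{ES} G. Elekes and M. Sharir, \emph{Incidences in three dimensions and distinct distances in the plane}, Combin. Probab. Comput. \textbf{20} (2011), 571--608.

\bibitem{Er} P. Erd\H{o}s, \emph{On sets of distances of $n$ points}, Amer. Math. Monthly \textbf{53} (1946), 248--250.

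\bibitem{GILP} A. Greenleaf, A. Iosevich, B. Liu and E. Palsson, \emph{A group-theoretic viewpoint on Erd\H{o}s--Falconer problems and the Mattila integral}, Rev. Mat. Iberoam. \textbf{31} (2015), 799--810.

\bibitem{Gr} P. T. Gressman, \emph{Testing conditions for multilinear Radon--Brascamp--Lieb inequalities}, Trans. Amer. Math. Soc. \textbf{377} (2024); arXiv:2201.12201.

\bibitem{GK} L. Guth and N. H. Katz, \emph{On the Erd\H{o}s distinct distances problem in the plane}, Ann. of Math. \textbf{181} (2015), 155--190.

\bibitem{GSW} L. Guth, N. Solomon and H. Wang, \emph{Incidence estimates for well spaced tubes}, Geom. Funct. Anal. \textbf{29} (2019), 1844--1863.

\bibitem{HS} M. Hochman and P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. \textbf{175} (2012), 1001--1059.

\bibitem{IR1} A. Iosevich and M. Rudnev, \emph{Endpoint bounds for the non-isotropic Falconer distance problem associated with lattice-like sets}, arXiv:math/0409283.

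\bibitem{IR2} A. Iosevich and M. Rudnev, \emph{On distance measures for well-distributed sets}, arXiv:math/0601501.

\bibitem{MO} D. Maldague and A. Ortiz, \emph{Tangency counting for well-spaced circles}, arXiv:2504.14118.

\bibitem{Ma} P. Mattila, \emph{Spherical averages of Fourier transforms of measures with finite energy; dimensions of intersections and distance sets}, Mathematika \textbf{34} (1987), 207--228.

\bibitem{O1} OpenAI, \emph{The higher-dimensional Erd\H{o}s distinct-distances conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem{O2} OpenAI, \emph{The Falconer distance conjecture in all dimensions}, preprint, September 2026, github.com/openai/math.

\bibitem{PSX} T. Pham, C.-Y. Shen and B. Xue, \emph{Distribution of simplices in the discrete and continuous settings}, arXiv:2608.01274.

\bibitem{Ru} M. Rudnev, \emph{On the number of classes of triangles determined by $N$ points in $\R^2$}, arXiv:1205.4865.

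\bibitem{ST} J. Solymosi and Cs. D. T\'oth, \emph{On distinct distances in homogeneous sets in the Euclidean space}, arXiv:math/0503443.

\bibitem{TYZ} J. Tidor, H.-H. H. Yu and D. Zakharov, \emph{The Erd\H{o}s distinct distances problem in $\R^3$}, arXiv:2608.14454.

\end{thebibliography}

\end{document}
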